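# A short proof of Bridson's theorems on decision problems and profinite completions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bridson constructed an inclusion $P\hookrightarrow G$ of finitely presented, residually finite groups that induces an isomorphism of profinite completions, although the conjugacy problem is solvable in linear time in $G$ and unsolvable in $P$. We give a short proof that starts from an arbitrary finitely presented group with unsolvable word problem. The same lemmas also give his theorem on the isomorphism problem.

## 1. Introduction

Call an inclusion $P\le G$ of residually finite groups a *Grothendieck pair* if $\widehat P\to\widehat G$ is an isomorphism. We allow $P=G$. We prove the two principal results of [3], in the sharper forms given there as Theorems 2.1 and 4.1.

**Theorem A.** *There is a Grothendieck pair $P\le G$ of finitely presented groups such that the conjugacy problem is unsolvable in $P$, while in $G$ it is solvable in quadratic time, and in linear time in the RAM model.*

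**Theorem B.** *There is a computable sequence of Grothendieck pairs $P_n\le G_n$ of finitely presented groups such that neither $\{n:P_n=G_n\}$ nor $\{n:P_n\cong G_n\}$ is recursive. Here $G_n$ is given by a finite presentation and has a finite classifying space, and $P_n$ is given by finitely many generating words. The numbers of generators, relators and words do not depend on $n$.*

### Previous proofs

Bridson's proof of Theorem A builds on Platonov–Tavgen' [20] and Bridson–Grunewald [5]. He starts from the Collins–Miller aspherical group with unsolvable word problem [10]. He embeds it in a group without finite quotients, passes to the universal central extension $Q$, and shows that $Q$ still has unsolvable word problem. Wise's residually finite version [23] of the Rips construction [21] gives a hyperbolic group mapping onto $Q$. The 1-2-3 Theorem [1] shows that the associated fibre product is finitely presented.

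The deepest input is residual finiteness, which rests on Wise's theorem [22] on malnormal graphs of free groups. The later alternatives use special cube complexes [15] or Agol's theorem; see [4, §3]. Cotton-Barratt and Wilton [11] follow Bridson's route and show in addition that $G$ can be conjugacy separable. I know of no proof of Theorem A by a simpler route.

### What is new

The theorems are Bridson's. The proof keeps the framework of Rips constructions and fibre products, with three simplifications.

1. **Residual finiteness becomes elementary.** We give a Rips construction whose output is an HNN extension of a free group along *free factors*. Its residual finiteness has a short direct proof (§3).

2. **The quotient $Q$ need not carry any undecidability.** In Theorem A it is just a free product of Higman groups. The undecidability is placed in the action of a free group, in the manner of Mihailova [17] and Miller [18] (see also [2]). Theorem A then needs neither the Collins–Miller theorem nor universal central extensions (§5).

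3. **Finite presentability is proved directly.** We only need fibre products with a free factor. For these, the analysis of identities among relations in [1, 8] can be replaced by the fact that central extensions of free groups split (§4).

No result of [1], [3], [5], [8], [22] or [23] is assumed.

## 2. Standard facts

We use the Novikov–Boone theorem, the normal form theorems and Bass–Serre theory for amalgams and HNN extensions, and the following facts.

**(F1)** Having a finite classifying space of dimension at most 2 is preserved by amalgams and HNN extensions along finitely generated free subgroups. A group with a finite classifying space is torsion-free [9, 13].

**(F2)** A finite $C'(1/6)$ presentation defines a hyperbolic group [14]. In a torsion-free hyperbolic group, centralizers of non-trivial elements are cyclic [6, III.Γ.3]. In such a group the conjugacy problem is solvable in quadratic time [7], and in linear time in the RAM model [12].

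**(F3)** Suppose $Q=F/R$ has a finite classifying space and $F$ is free of finite rank $d$. Then $R_{\rm ab}$ is a finitely presented $\mathbb ZQ$-module. This is Schanuel's lemma applied to the exact sequence $0\to R_{\rm ab}\to\mathbb ZQ^d\to\mathbb ZQ\to\mathbb Z\to0$; see [9, II.5 and VIII.4].

Call $Q$ *admissible* if it has a finite classifying space, has no proper subgroup of finite index, and satisfies $H_2(Q;\mathbb Z)=0$. Such a group is perfect, so all its central extensions split, by the universal coefficient theorem. Finite free products and finite direct products of admissible groups are admissible.

**(F4)** Higman's group [16]
$$J=\langle h_i\ (i\in\mathbb Z/4)\mid h_ih_{i+1}h_i^{-1}=h_{i+1}^2\rangle$$
is admissible. The elements $h_0,h_2$ freely generate a free subgroup, and killing $h_0$ kills $J$.

We recall the classical argument. The group on $h_0,h_1,h_2$ with its two relations arises from $\langle h_2\rangle$ by two HNN extensions along $\mathbb Z$. In it, $h_0,h_2$ are free generators of a free subgroup, by Britton's lemma. Now $J$ is the amalgam, along this subgroup, of this group and the similar group on $h_2,h_3,h_0$. So $J$ has a finite 2-dimensional classifying space of Euler characteristic $1$. Since $J$ is perfect, $H_2(J;\mathbb Z)=0$.

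In a non-trivial finite quotient, let $\ell$ be the least prime dividing the order of any of the generators, say of $h_{i+1}$. If $h_i$ has order $k$, then $2^k\equiv1\pmod\ell$. So the order of $2$ modulo $\ell$ divides $k$. That order lies strictly between $1$ and $\ell$, contradicting the choice of $\ell$. Finally, $h_i=1$ implies $h_{i+1}=1$.

## 3. An elementary residually finite Rips construction

**Proposition 1.** *From a finite presentation of a group $Q$ on generators $X$, one can compute a finite presentation of a group $\Gamma$ on generators $X\sqcup A$ such that:*

1. *$N=\langle A\rangle$ is normal, and the identity on $X$ induces an isomorphism $\Gamma/N\cong Q$;*
2. *$\Gamma$ is hyperbolic, has a finite classifying space, and is residually finite.*

*Proof.* Let $\Phi$ be the free group on $X\sqcup\{a,b,c\}$. Let $S$ be the list consisting of the freely reduced relators of $Q$ and the words
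$$xex^{-1},\quad x^{-1}ex\qquad(x\in X,\ e\in\{a,b,c\}).$$
Each $s\in S$ involves at most one of $a,b,c$. Name these three letters $a_s,b_s,c_s$ in such a way that $c_s$ does not occur in $s$. Define $\Gamma$ by adjoining to $\Phi$ one letter $t_s$ for each entry $s$ of $S$, with relations
$$t_s\,x\,t_s^{-1}=x\,W_{s,x}\quad(x\in X),\qquad\qquad t_s\,c_s\,t_s^{-1}=s\,c_s\,W_s. \tag{1}$$
Each of the words $W_{s,x},W_s$ has the form
$$a_sb_s^{k+1}\,a_sb_s^{k+2}\cdots a_sb_s^{k+30}.$$
Here $k$ is a multiple of $30$ exceeding $4+\max_{s\in S}|s|$, and different relations use different values of $k$. Put $A=\{a,b,c\}\cup\{t_s:s\in S\}$.

**Normality.** The second relation in (1) shows that $S\subset N$. Hence $xWx^{-1}\in N$ for every word $W$ in $a,b,c$ and every $x\in X$. The first relation now gives
$$x^{-1}t_sx=W_{s,x}t_s\in N,\qquad xt_sx^{-1}=(xW_{s,x}x^{-1})^{-1}t_s\in N.$$
So $N$ is normal. Killing $A$ leaves the given presentation of $Q$.

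**Hyperbolicity.** The relators are the cyclically reduced words
$$(t_sx^{-1}t_s^{-1}x)\,W_{s,x}\qquad\text{and}\qquad(t_sc_s^{-1}t_s^{-1}s\,c_s)\,W_s.$$
Read cyclically, each consists of 30 runs $b_s^{k+i}$ separated by gaps of length at most $k$. A run together with its two neighbouring letters occurs only once among the cyclic relators and their inverses, because its exponent identifies it. So a piece meets at most one gap, and has length at most $k+2(k+30)\le5k$. The relator has length greater than $30k$. Thus the presentation is $C'(1/6)$.

**HNN structure.** Define an endomorphism $\varphi_s$ of $\Phi$ by
$$a_s\mapsto a_s,\qquad b_s\mapsto b_s,\qquad x\mapsto xW_{s,x},\qquad c_s\mapsto s\,c_sW_s.$$
Its image contains $a_s$ and $b_s$, hence $X$, hence $s$, hence $c_s$. Since $\Phi$ is Hopfian, $\varphi_s$ is an automorphism. The relations (1) say that $t_sut_s^{-1}=\varphi_s(u)$ for all $u\in U_s=\langle X,c_s\rangle$. So $\Gamma$ is a multiple HNN extension of $\Phi$, and the associated subgroups $U_s$ and $\varphi_s(U_s)$ are free factors of $\Phi$. In particular $\Phi$ embeds in $\Gamma$, and $\Gamma$ has a finite classifying space by (F1).

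**Residual finiteness.** We give the standard argument for such extensions (compare [22, Theorem 3.4]). Let $\Phi_m$ be the intersection of the kernels of all homomorphisms $\Phi\to\operatorname{Sym}(m)$. These finite-index subgroups decrease to $\{1\}$, and each is mapped into itself by every endomorphism of $\Phi$.

If $U$ is a free factor of $\Phi$ and $g\notin U$, then $g\notin U\Phi_m$ for all large $m$. Indeed, let $\rho:\Phi\to U$ be a retraction. Then $g^{-1}\rho(g)\ne1$, whereas $g\in U\Phi_m$ implies $g^{-1}\rho(g)\in\Phi_m$.

Each $\varphi_s$ induces an automorphism of the finite group $\bar\Phi=\Phi/\Phi_m$. So $\Gamma$ maps onto the corresponding HNN extension $\Gamma_m$ of $\bar\Phi$, along the images of $U_s$ and $\varphi_s(U_s)$. Take a reduced HNN expression for a non-trivial element of $\Gamma$. By the preceding paragraph, it remains reduced and non-trivial in $\Gamma_m$ for large $m$.

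Finally, the natural map from $\Gamma_m$ to the finite group $\bar\Phi\rtimes\operatorname{Aut}(\bar\Phi)$ is injective on $\bar\Phi$. Its kernel therefore acts freely on the Bass–Serre tree. So $\Gamma_m$ is virtually free, hence residually finite. It follows that $\Gamma$ is residually finite. ∎

We write $p:\Gamma\to Q$ for the quotient map. If $Q$ is torsion-free, then
$$C_\Gamma(a)\le N. \tag{2}$$
Indeed, this centralizer is cyclic by (F2), and a non-zero power of its generator equals $a\in N$.

## 4. Fibre products with a free group

In this section $p:\Gamma\to Q$ is any epimorphism with finitely generated kernel $N$. Let $F$ be free of finite rank and let $\pi:F\to Q$ be a homomorphism, not necessarily onto. Put
$$P(p,\pi)=\{(\gamma,f)\in\Gamma\times F:\ p(\gamma)=\pi(f)\}.$$
Choose a lift $\sigma:F\to\Gamma$ of $\pi$, and let $F^\sigma=\{(\sigma(f),f):f\in F\}\cong F$. Then
$$P(p,\pi)=N\rtimes F^\sigma\ \le\ \Gamma\rtimes F^\sigma=\Gamma\times F.$$

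The first lemma is a form of the Platonov–Tavgen' argument [20].

**Lemma 2.** *If $Q$ is admissible, then $P(p,\pi)\hookrightarrow\Gamma\times F$ induces an isomorphism of profinite completions.*

*Proof.* Let $E$ be a finite group. We first show that every homomorphism $N\to E$ extends uniquely to $\Gamma$.

Two extensions agree on a finite-index subgroup containing $N$. Such a subgroup is all of $\Gamma$, which proves uniqueness.

For existence, let $K$ be the intersection of the kernels of all homomorphisms $N\to E$. It has finite index in $N$ and is normal in $\Gamma$. The centralizer of $N/K$ in $\Gamma/K$ has finite index, so it maps onto $Q$, and the kernel of this map is central. This central extension splits. Hence $\Gamma/K\cong N/K\times Q$, and projection to $N/K$ provides the extensions.

Now let $\beta:P(p,\pi)\to E$ be a homomorphism, and extend $\beta|_N$ to $\alpha:\Gamma\to E$. For $g\in F^\sigma$, the homomorphisms
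$$\gamma\mapsto\alpha(g\gamma g^{-1})\qquad\text{and}\qquad\gamma\mapsto\beta(g)\alpha(\gamma)\beta(g)^{-1}$$
agree on $N$, hence on $\Gamma$. So $\alpha$ and $\beta|_{F^\sigma}$ define an extension of $\beta$ to $\Gamma\rtimes F^\sigma$, and it is unique. As $E$ was arbitrary, the lemma follows from the universal property of profinite completion. ∎

The second lemma is a case of the asymmetric 1-2-3 Theorem [8]. We prove it directly.

**Lemma 3.** *If $\Gamma$ is finitely presented, $Q$ has a finite classifying space, and $\pi$ is onto, then $P=P(p,\pi)$ is finitely presented.*

*Proof.* Let $A$ be a finite generating set of $N$ and let $Y$ be a basis of $F^\sigma$. Then $A\sqcup Y$ generates $P$. The projection $P\to\Gamma$ is onto, so it gives a presentation $\Gamma=\langle A,Y\mid T\rangle$ with $T$ finite. In $P$, the words of $T$ represent elements of $1\times F$, so they commute with $N$. Therefore $P$ is a quotient of a finitely presented group
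$$P'=\big\langle A,Y\ \big|\ y^{\varepsilon}ey^{-\varepsilon}=v_{y,e,\varepsilon},\ \ [e,\tau]=1\quad(e\in A,\ y\in Y,\ \varepsilon=\pm1,\ \tau\in T)\big\rangle,$$
where the $v_{y,e,\varepsilon}$ are suitable words in $A$.

The kernel of $P'\to F$ is the normal subgroup $N'=\langle A\rangle$. The kernel of $P'\to\Gamma$ is the normal closure $R'$ of $T$. The centralizer of $N'$ is normal and contains $T$, so $[N',R']=1$. Hence the kernel $Z=N'\cap R'$ of $P'\to P$ is central in $R'$.

Now $R'/Z\cong R:=\ker\pi$ is free, so $R'\cong Z\times R$. Thus the natural sequence
$$0\to Z\to R'_{\rm ab}\to R_{\rm ab}\to0$$
is exact. Under conjugation it is a sequence of modules over $P'/N'R'=Q$. The middle module is generated by $T$, and the last is finitely presented by (F3). So $Z$ is a finitely generated module. This means that $Z$ is the normal closure in $P'$ of a finite set, and $P=P'/Z$ is finitely presented. ∎

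## 5. Proof of Theorem A

Let $B=\langle x_1,\dots,x_n\mid r_1,\dots,r_m\rangle$ be any finitely presented group with unsolvable word problem. We may assume that each $x_i$ has infinite order: otherwise replace $B$ by $B*\langle z\rangle$, with generators $z,zx_1,\dots,zx_n$.

Let $Q=J_1*\dots*J_n$ be a free product of copies of Higman's group, with its standard generating set $X$. It is admissible. Identify the letter $x_i$ with the copy of $h_0$ in $J_i$. Then $Q/\langle\!\langle r_1,\dots,r_m\rangle\!\rangle$ is obtained from $B$ by amalgamating each $J_i$ along $\langle x_i\rangle$, so it contains $B$.

Let $F$ be free on $X\sqcup\{y_1,\dots,y_m\}$. Define epimorphisms $\pi_1,\pi_2:F\to Q$, both the identity on $X$, by
$$\pi_1(y_j)=r_j,\qquad\pi_2(y_j)=1.$$
For a word $w$ in $x_1,\dots,x_n$ we have Mihailova's equivalence:
$$w=1\text{ in }B\iff\text{some }f\in F\text{ has }\pi_1(f)=w\text{ and }\pi_2(f)=1. \tag{3}$$
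For "$\Rightarrow$", write $w$ as a product of conjugates of the $r_j^{\pm1}$ and replace each $r_j$ by $y_j$. For "$\Leftarrow$", note that $\pi_1$ and $\pi_2$ agree modulo $\langle\!\langle r_1,\dots,r_m\rangle\!\rangle$.

Let $p:\Gamma\to Q$ be given by Proposition 1, and put
$$G=\Gamma\times\Gamma\times F,\qquad P=\{(\gamma_1,\gamma_2,f)\in G:\ p(\gamma_1)=\pi_1(f),\ p(\gamma_2)=\pi_2(f)\}.$$

**The group $G$.** It is a product of three torsion-free, residually finite hyperbolic groups. So it is finitely presented and residually finite. Conjugacy can be tested in each factor separately, so (F2) gives the stated time bounds.

**The pair is a Grothendieck pair.** As a subgroup of $G$, the group $P$ is residually finite. Apply Lemma 2 to $p\times p:\Gamma\times\Gamma\to Q\times Q$ and $(\pi_1,\pi_2):F\to Q\times Q$.

**$P$ is finitely presented.** By Lemma 3, the groups $P_i=P(p,\pi_i)\cong N\rtimes F$ are finitely presented for $i=1,2$. Hence so is $P_1*_FP_2=(N*N)\rtimes F$. We obtain $P\cong(N\times N)\rtimes F$ by making the finitely many generators of one copy of $N$ commute with those of the other.

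**The conjugacy problem in $P$ is unsolvable.** For a word $w$ in $x_1,\dots,x_n$, consider the elements
$$g=(a,a,1),\qquad g_w=(waw^{-1},a,1)$$
of $P$. We can compute $g_w$ as a word in the fixed elements $(x_i,x_i,x_i)$, $(a,1,1)$ and $(1,a,1)$ of $P$.

Suppose $(\gamma_1,\gamma_2,f)\in P$ conjugates $g$ to $g_w$. Then $\gamma_1\in wC_\Gamma(a)$ and $\gamma_2\in C_\Gamma(a)$. By (2), $\pi_1(f)=w$ and $\pi_2(f)=1$. Conversely, given such an $f$, the element $(w,1,f)$ lies in $P$ and conjugates $g$ to $g_w$.

By (3), $g$ and $g_w$ are conjugate in $P$ if and only if $w=1$ in $B$. This is undecidable. ∎

## 6. Proof of Theorem B

Only this section uses the following two further facts.

**(F5)** (Collins–Miller [10].) There is a group $B$ with a finite 2-dimensional classifying space and unsolvable word problem.

**(F6)** ([19, §5].) Let $E=L/K$ be perfect, with $L$ free. Then $[L,L]/[L,K]$ is a central extension of $E$ by $H_2(E;\mathbb Z)$, and its first and second integral homology groups vanish. It is called the universal central extension of $E$.

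Fix $B$ as in (F5), with a finite presentation whose generators $x_1,\dots,x_n$ are non-trivial. A single amalgam will both carry out Rabin's construction and remove all finite quotients.

**Lemma 4.** *From a word $w$ in $x_1,\dots,x_n$ one can compute a presentation of an admissible group $Q_w$ that is trivial if and only if $w=1$ in $B$. The numbers of generators and listed relators do not depend on $w$.*

*Proof.* Write $x_{n+1}=w$. In $B*\langle y\rangle$ put
$$u_0=x_1yx_1^{-1},\qquad u_i=y^ix_iy^{-i}\quad(1\le i\le n+1).$$
Let $E_w$ be the quotient of $B*\langle y\rangle*J$ by the relations
$$u_i=h_2^{\,i}h_0h_2^{-i}\qquad(0\le i\le n+1).$$
Killing $h_0$ kills $J$ and every $u_i$, hence all of $E_w$. So $E_w$ has no non-trivial finite quotient, and $E_w=1$ if $w=1$ in $B$.

Suppose $w\ne1$. Since $B$ is torsion-free, all the $x_i$ have infinite order. Consider a product of non-zero powers of the $u_i$ in which consecutive indices differ. It is in free product normal form once each $y^{-i}y^j$ is merged to $y^{j-i}$. So the $u_i$ freely generate a free group, as do the elements $h_2^{\,i}h_0h_2^{-i}$. Thus $E_w$ is an amalgam of $B*\langle y\rangle$ and $J$ along a free group. It is non-trivial, and by (F1) it has a finite 2-dimensional classifying space.

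In either case $E_w$ is perfect, and $H_2(E_w;\mathbb Z)$ is free abelian of finite rank. Let $Q_w$ be its universal central extension, which is trivial exactly when $E_w$ is. Having a finite classifying space is preserved by extensions [13, §7.1], so $Q_w$ has one. A finite quotient of $Q_w$ is perfect and is trivial modulo its centre, so it is trivial. Hence $Q_w$ is admissible.

It remains to compute a presentation. We derive one due to Miller, recorded in [3]. Write $E_w=\langle X\mid\Sigma\rangle=L/K$, where $L$ is free on $X$. Since $E_w$ is perfect, integer linear algebra gives for each $x\in X$ a product $k_x$ of powers of relators with $k_x\equiv x$ modulo $[L,L]$. In $L/[L,K]$ the $k_x$ are central and map to a basis of the abelianization. Therefore
$$L/[L,K]=\langle k_x:x\in X\rangle\times[L,L]/[L,K],$$
and so $Q_w=\langle X\mid k_x,\ [x,r]\ \ (x\in X,\ r\in\Sigma)\rangle$. ∎

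Apply Proposition 1 to obtain $p:\Gamma_w\to Q_w$. Let $F$ be free on $X$, let $\pi:F\to Q_w$ be the natural map, and put
$$G_w=\Gamma_w\times F,\qquad P_w=P(p,\pi).$$
The group $G_w$ is residually finite and has a finite classifying space. By Lemmas 2 and 3, $P_w\le G_w$ is a Grothendieck pair of finitely presented groups.

A presentation of $G_w$ is computable from $w$. The subgroup $P_w$ is generated by the elements $(e,1)$ for $e\in A$ and $(x,x)$ for $x\in X$. The length of the list $S$ in Proposition 1 does not depend on $w$, so neither do the numbers of generators, relators and generating words.

If $w=1$ in $B$, then $Q_w=1$ and $P_w=G_w$.

If $w\ne1$, we distinguish the groups by centralizers, an idea from [5]. The group $Q_w$ is infinite and perfect. So $R=\ker\pi$ is a non-trivial normal subgroup of infinite index in $F$, and is therefore not finitely generated. By (2), the centralizer of $(a,1)$ in $P_w$ is $C_{\Gamma_w}(a)\times R$, which is not finitely generated. But by (F2), every element of $G_w$ has a finitely generated centralizer. Hence $P_w\not\cong G_w$.

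Thus each of the conditions $P_w=G_w$ and $P_w\cong G_w$ is equivalent to $w=1$ in $B$. Enumerating the words $w$ proves Theorem B. ∎
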